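\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Sn{\mathbb S^{n-1}}
\def\Lip{\mathrm{Lip}_c}
\def\cN{\mathcal N}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\cc{\mathsf c}
\def\one{\mathbf 1}
\def\ep{\epsilon}
\allowdisplaybreaks

\begin{document}

\title[Rough operators and strong type Sobolev inequalities]{The strong form of the pointwise estimates for rough operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoang, Moen, and P\'erez bounded rough maximal singular integrals pointwise by the Riesz potential of the gradient. Their estimate is equivalent to a family of weak type Sobolev inequalities. We prove the corresponding strong type inequalities for arbitrary measures, in the exact range of exponents and, for $n\geq3$, with the optimal rearrangement invariant space of kernels. We also characterize all sublinear operators that admit this improvement. As a consequence we find the sharp dependence on the $A_{p,p^*}$ constant. For Lebesgue measure we remove the size condition altogether: every integrable kernel with mean zero gives a maximal singular integral that maps $\dot W^{1,p}(\R^n)$ to $L^{p^*,p}(\R^n)$ for all $1\leq p<n$.
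\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivation}
Let $n\geq2$, $1\leq p<n$, and $p^*=\frac{np}{n-p}$. Behind the Gagliardo-Nirenberg-Sobolev inequality
\begin{equation}\label{GNS}\|f\|_{L^{p^*}(\R^n)}\leq C\|\nabla f\|_{L^p(\R^n)}\end{equation}
lies the subrepresentation formula
\begin{equation}\label{subrep}|f(x)|\leq c_nI_1(|\nabla f|)(x),\qquad I_1h(x)=\int_{\R^n}\frac{h(y)}{|x-y|^{n-1}}\,dy.\end{equation}
This formula gives more than the mapping properties of $I_1$ would suggest. By a \emph{pair} $(\mu,v)$ we mean a locally finite Borel measure $\mu$ on $\R^n$ and a measurable function $v$ with $0<v<\infty$ a.e. For any $1\leq p,q<\infty$ write
$$\cN_{p,q}(\mu,v)=\|I_1\|_{\mathcal B(L^p(v),L^{q,\infty}(\mu))}$$
for the \emph{weak} type norm of $I_1$ on nonnegative functions. Applying \eqref{subrep} to the truncations of $f$, as in Maz'ya's method \cite{Maz,Haj}, one obtains
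\begin{equation}\label{mazya}\|f\|_{L^{q,p}(\mu)}\leq C\cN_{p,q}(\mu,v)\|\nabla f\|_{L^p(v)}.\end{equation}
When $p\leq q$ the Lorentz space $L^{q,p}$ is contained in $L^q$, so this is a strong type inequality. It accounts for the case $p=1$ of \eqref{GNS}, for its versions with measures (see \cite{BMOPR}), and for the sharp weighted Sobolev inequality of \cite{LMPT}.

Let $\Omega\in L^1(\Sn)$ be extended to be homogeneous of degree zero, and set
$$T^\star_\Omega f(x)=\sup_{t>0}\Big|\int_{|y|>t}\frac{\Omega(y)}{|y|^n}f(x-y)\,dy\Big|,\qquad M_\Omega f(x)=\sup_{t>0}\frac1{t^n}\int_{|y|<t}|\Omega(y)f(x-y)|\,dy.$$
If $\Omega$ has mean zero, $T_\Omega$ denotes the principal value integral. The main theorem of Hoang, Moen, and P\'erez \cite{HMP1} puts an operator on the left of \eqref{subrep}: for $\Omega$ with mean zero,
\begin{equation}\label{HMP}T^\star_\Omega f(x)\leq C\|\Omega\|_{L^{n,\infty}(\Sn)}I_1(|\nabla f|)(x).\end{equation}
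Kernels in $L^r(\Sn)$, $1<r<n$, were treated with larger majorants in \cite{HMP2,CMM}. Moen and P\'erez \cite{MP} then showed that $L^{n,\infty}$ can be replaced by $L^{n-1,\infty}$ for $n\geq3$. They also proved that $|T_\Omega f|\leq CI_1(|\nabla f|)$ holds exactly when $\Omega$ is the spherical divergence of a bounded field. In the plane this covers every integrable kernel with mean zero.

Two problems remain after these results. The first is that truncation does not commute with a nonlocal operator, so \eqref{HMP} does not yield an analogue of \eqref{mazya}. This is pointed out in \cite[Section 4]{HMP1}, together with an operator that obeys the pointwise bound and violates the strong inequality. As a result, the estimates for $T^\star_\Omega$ in \cite{HMP1} are only of weak type at $p=1$, they carry a power of $[w]_{A_{p,p^*}}$ that blows up as $p\to1$, and they need two testing conditions where the identity needs one. We therefore ask which operators $T$ satisfy
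\begin{equation}\label{strong}\|Tf\|_{L^{q,s}(\mu)}\leq C\cN_{p,q}(\mu,v)\|\nabla f\|_{L^p(v)}\quad\text{for all pairs $(\mu,v)$ and all }f\in\Lip.\end{equation}
Here $\Lip$ is the space of real valued Lipschitz functions with compact support. The closest earlier results that we know concern $p=1$ and the Riesz transforms, $R_jf=cI_1(\partial_jf)$. They are Spector's Lorentz estimate for potentials of curl free fields \cite{Sp} and its version for general measures by Hu, Yang, and Yuan \cite{HYY}.

The second problem is that for $n\geq3$ a general integrable kernel satisfies no bound by $I_1(|\nabla f|)$ \cite{MP}, and $T_\Omega$ can be unbounded on every Lebesgue space \cite{WZ}. Neither route then gives even the unweighted Sobolev inequality. We resolve both problems.

\subsection{The classes of kernels and the main results}
Let $\sigma$ be surface measure on $\Sn$. For $1\leq s\leq\infty$ we measure the concentration of $\Omega$ on caps by
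$$[\Omega]_s=\big\|\{\omega_j\}_{j\geq0}\big\|_{\ell^s},\qquad \omega_j=2^{j(n-2)}\sup_{\theta\in\Sn}\int_{|\eta-\theta|\leq2^{-j}}|\Omega(\eta)|\,d\sigma(\eta).$$

\begin{theorem}\label{main} Let $1\leq p<q<\infty$, $p\leq s\leq\infty$, and $\Omega\in L^1(\Sn)$.
\begin{enumerate}[\upshape(a)]
\item If $\Omega$ has mean zero, then for every pair $(\mu,v)$ and every $f\in\Lip$,
$$\|T^\star_\Omega f\|_{L^{q,s}(\mu)}\leq C_{n,p,q,s}\,[\Omega]_s\,\cN_{p,q}(\mu,v)\|\nabla f\|_{L^p(v)}.$$
The same bound holds for $M_\Omega$, with no assumption on the mean.
\item The condition $[\Omega]_s<\infty$ is necessary for $M_\Omega$ to satisfy \eqref{strong}. It is also necessary for $T_\Omega$ when $\Omega$ is real, bounded below, and has mean zero.
\item If $n\geq3$, then $[\Omega]_s\leq C\|\Omega\|_{L^{n-1,s}(\Sn)}$, and $L^{n-1,s}(\Sn)$ is the largest rearrangement invariant Banach function space such that $T_\Omega$ satisfies \eqref{strong} for all of its mean zero elements. If $n=2$, then $[\Omega]_s\leq C\|\Omega\|_{L(\log L)^{1/s}(\mathbb S^1)}$.
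\end{enumerate}
\end{theorem}

\begin{remark} By Theorem \ref{char} below, \eqref{strong} with $s=\infty$ is \emph{equivalent} to the pointwise bound by $I_1(|\nabla f|)$; for $p=1$ and $q=n'$ this equivalence is in \cite{HMP2}. So the case $s=\infty$ recovers \eqref{HMP} and the $L^{n-1,\infty}$ theorem of \cite{MP}, and what is new is $s<\infty$. The gain is strict. For $n\geq3$ and $e\in\Sn$, the mean zero kernel $|\theta-e|^{-1}-c$ satisfies the pointwise bound, but by (b) it fails \eqref{strong} for every $s<\infty$. On the other hand, H\"older's inequality gives $\omega_j\leq C2^{-j/n}\|\Omega\|_{L^{n,\infty}}$. Thus under the hypothesis of \cite{HMP1} one may take $s=p$, and for $p<q$ the operator $T^\star_\Omega$ satisfies the same inequality \eqref{mazya} as the identity.
\end{remark}

Theorem \ref{main} comes from a general criterion. A \emph{sublinear operator} will be a map that assigns to each $f\in\Lip$ an everywhere defined Borel function $Tf$, with $|T(f+g)|\leq|Tf|+|Tg|$ and $|T(cf)|=|c||Tf|$. Balls are closed, $r(B)$ is the radius of $B$, and $\lambda B$ is the concentric dilate.

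\begin{theorem}\label{char} Let $1\leq p<q<\infty$ and $p\leq s\leq\infty$. A sublinear operator $T$ satisfies \eqref{strong} if and only if there is a constant $A$ such that
\begin{equation}\label{P}|Tf(x)|\leq A\,I_1(|\nabla f|)(x),\qquad f\in\Lip,\ x\in\R^n,\end{equation}
and, whenever $a\in\Lip$ is supported in a ball $B$,
\begin{equation}\label{D}\Big\|\Big\{(2^jr(B))^{n-1}\sup_{2^{j+1}B\setminus2^jB}|Ta|\Big\}_{j\geq1}\Big\|_{\ell^s}\leq A\|\nabla a\|_{L^1(\R^n)}.\end{equation}
The best constants $A$ and $C$ are comparable up to factors depending on $n,p,q,s$.
\end{theorem}

Inequality \eqref{P} already implies \eqref{D} for $s=\infty$, up to a dimensional factor. Hence the only obstruction to the strong inequality is slow decay away from the support, and it does not depend on $p$ or $q$. This decides the question for the other maximal operators in \cite{HMP1}. Let $M$ be the Hardy-Littlewood maximal operator, $M^k$ its iterates, and $M_{L^b}f=M(|f|^b)^{1/b}$.

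\begin{corollary}\label{maxops} Let $1\leq p<q<\infty$. The operators $M^k$ and $M_{L^b}$, $1<b<n'$, satisfy \eqref{strong} with $s=p$. The spherical maximal operator and $M_{L^{n'}}$ fail \eqref{strong} for every $s<\infty$.
\end{corollary}

Unlike for the identity, the restriction $p<q$ cannot be removed, even for smooth kernels.

\begin{theorem}\label{range} If $1\leq q\leq p<\infty$ and $s<\infty$, then \eqref{strong} fails for the Riesz transform $R_n=T_\Omega$, $\Omega(y)=y_n/|y|$.
\end{theorem}

Our last main result needs nothing from $\Omega$ beyond integrability and cancellation. Define a function $\Theta$, homogeneous of degree zero, by
$$\Theta(\theta)=\int_{\Sn}\frac{|\Omega(\eta)|}{|\theta-\eta|^{n-2}}\,d\sigma(\eta),\qquad\theta\in\Sn.$$

\begin{theorem}\label{L1} Let $\Omega\in L^1(\Sn)$ have mean zero and let $f\in\Lip$. Then
\begin{equation}\label{roughpt}T^\star_\Omega f(x)\leq C_n\int_{\R^n}\frac{\Theta(y)}{|y|^{n-1}}|\nabla f(x-y)|\,dy,\qquad x\in\R^n,\end{equation}
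and for every $1\leq p<n$,
\begin{equation}\label{L1Sob}\|T^\star_\Omega f\|_{L^{p^*,p}(\R^n)}\leq C_{n,p}\|\Omega\|_{L^1(\Sn)}\|\nabla f\|_{L^p(\R^n)}.\end{equation}
\end{theorem}

Since $\Theta\leq C[\Omega]_1\leq C\|\Omega\|_{L^{n,\infty}}$, estimate \eqref{roughpt} contains \eqref{HMP}. For general integrable kernels, \cite{MP} gives Sobolev bounds for $T_\Omega$ when $n=2$, with target $L^{p^*}$ for $1<p<2$ and $L^{2,\infty}$ for $p=1$. Inequality \eqref{L1Sob} holds in all dimensions and has target $L^{n',1}\subset L^{n'}$ at the endpoint.

Section \ref{proofs} contains the proofs of Theorems \ref{char}, \ref{main}, and \ref{L1} and of Corollary \ref{maxops}. The sharp one weight inequality is in Section \ref{oneweight}. In Section \ref{twoweight} we turn to two weights and prove Theorem \ref{range}, and in Section \ref{endpt} we record the strong endpoint inequality for measures.

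\section{Proofs of the main results}\label{proofs}

We use the Lorentz quasi-norms
$$\|F\|_{L^{q,s}(\mu)}=\Big(q\int_0^\infty t^s\mu(\{|F|>t\})^{\frac sq}\frac{dt}t\Big)^{\frac1s},\qquad\|F\|_{L^{q,\infty}(\mu)}=\sup_{t>0}t\mu(\{|F|>t\})^{\frac1q}.$$
For $1<q<\infty$ and $1\leq s\leq\infty$ one has
\begin{equation}\label{dual}\|F\|_{L^{q,s}(\mu)}\simeq\sup\Big\{\int|F|g\,d\mu:\ g\geq0,\ \|g\|_{L^{q',s'}(\mu)}\leq1\Big\},\end{equation}
and $g$ may be taken bounded with compact support. See \cite[Chapter 4]{BS}; a measure with atoms is handled by passing to $\mu\otimes dt$ on $\R^n\times[0,1]$ and averaging $g$ in $t$. In particular Minkowski's integral inequality holds in $L^{q,s}(\mu)$ up to a constant. For $s=1$ the quasi-norm is a norm. We also need the Morrey norm
$$\|h\|_{\cM}=\sup_Br(B)^{1-n}\int_B|h|\leq C_n\|h\|_{L^n(\R^n)}.$$
Given a Borel function $W:\R^n\to[0,\infty]$, we write
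$$\cE(a)=\int_{\R^n}|\nabla a|\,W,\qquad\cc(B)=r(B)^{n-1}\inf_BW,$$
where the infimum is over all points of $B$. Note that $\cc(2B)\leq2^{n-1}\cc(B)$.

The proof of Theorem \ref{char} has two parts. Lemma \ref{reduce} reduces a weighted $L^1$ estimate to functions whose gradients have controlled Morrey norm. Lemma \ref{weight} builds, from the function $g$ in \eqref{dual}, a weight for which such functions can be handled. We start with a weighted form of Gustin's boxing inequality \cite{Gus}, proved by the usual argument (compare \cite{MZ,BMOPR}).

\begin{lemma}\label{box} Let $0\leq f\in\Lip$ and $k\in\Z$. The set $\{f\geq2^k\}$ is covered by finitely many balls $B_l$ with
$$2^k\sum_l\cc(B_l)\leq C_n\int_{\{2^{k-1}<f<2^k\}}|\nabla f|\,W.$$
\end{lemma}

\begin{proof} By the coarea formula there is $t\in(2^{k-1},2^k)$ such that $\mathcal H^{n-1}(\{f=t\})<\infty$ and
$$2^{k-1}\int_{\{f=t\}}W\,d\mathcal H^{n-1}\leq\int_{\{2^{k-1}<f<2^k\}}|\nabla f|\,W.$$
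The set $E=\{f>t\}$ is open and bounded. So each point of the compact set $\{f\geq2^k\}$ is the center of a ball $B$ with $|B\cap E|=\frac12|B|$. The relative isoperimetric inequality \cite[Chapter 3]{AFP} gives $r(B)^{n-1}\leq C_n\mathcal H^{n-1}(B\cap\{f=t\})$, and hence $\cc(3B)\leq C_n\int_{B\cap\{f=t\}}W\,d\mathcal H^{n-1}$. By compactness and Vitali's lemma, the triples of finitely many disjoint such balls cover $\{f\geq2^k\}$.
\end{proof}

We will also use this lemma in the following form. If $a\in\Lip$ is supported in a ball $B$, there are numbers $\gamma_l>0$, integers $k_l\geq0$, and balls $D_l$ of radius $2^{-k_l}r(B)$ such that
\begin{equation}\label{boxsum}|a|\leq\sum_l\gamma_l\one_{D_l},\qquad\sum_l\gamma_l\,r(D_l)^{n-1}\leq C_n\|\nabla a\|_{L^1}.\end{equation}
To see this, write $|a|\leq\sum_k2^k\one_{\{|a|\geq2^k\}}$ and apply the lemma with $W=1$. Then replace each ball larger than $B$ by $B$, and enlarge the others by a factor of at most two.

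The next lemma takes the place of truncation. The idea of cutting until a ball growth condition holds comes from the surgery on curves of Hernandez and Spector \cite{HS}. A related atomic decomposition of $BV$, with a heat kernel size condition, is due to Spector, Stockdale, and Stolyarov \cite{SSS}.

\begin{lemma}\label{reduce} Let $\kappa\geq1$ and suppose that $\frac1{|B|}\int_BW\leq\kappa\inf_BW<\infty$ for every ball $B$. Let $S:\Lip\to[0,\infty]$ be subadditive and absolutely homogeneous, and suppose that
\begin{equation}\label{hyp}S(a)\leq\cE(a)+\cc(B)\|\nabla a\|_{\cM}\end{equation}
whenever $a\in\Lip$ is supported in a ball $B$. Then $S(f)\leq C_{n,\kappa}\,\cE(f)$ for all $f\in\Lip$.
\end{lemma}

\begin{proof} Let $a\in\Lip$ with $0\leq a\leq1$, let $D$ be a ball of radius $\rho$, and put $\psi=\operatorname{dist}(\cdot,D)/\rho$. To \emph{cut $a$ along $D$} is to write
$$a=a'+b,\qquad a'=\min\{a,\psi\},\qquad b=(a-\psi)_+.$$
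Then $0\leq a',b\leq a$, the remainder $a'$ vanishes on $D$, and the piece $b$ is supported in $2D$. Let $G=\{a>\psi\}\subset2D$. Almost everywhere, $\nabla a'=\nabla\psi$ on $G$ and $\nabla a'=\nabla a$ off $G$. Also $\nabla a=0$ a.e.\ on $D\setminus G$, where $a$ vanishes. With $\kappa_1=\kappa|B(0,2)|$ we have $\rho^{-1}\int_{2D}W\leq\kappa_1\cc(D)$. Therefore
\begin{align}
|\nabla b|&\leq(|\nabla a|+\rho^{-1})\one_{2D},\label{cut0}\\
\cE(a')+\cE(b)&\leq\cE(a)+2\kappa_1\cc(D),\label{cut1}\\
\cE(a')&\leq\cE(a)-\int_D|\nabla a|\,W+\kappa_1\cc(D).\label{cut2}
\end{align}

\emph{Step 1.} We claim that if $0\leq a\leq1$ and $a$ is supported in $B$, then
\begin{equation}\label{step1}S(a)\leq C\big(\cE(a)+\cc(B)\big).\end{equation}
Let $L>0$ be a Lipschitz constant for $a$. Call a ball $D$ \emph{heavy} if $\int_D|\nabla a|>2\kappa_1r(D)^{n-1}$. Every heavy ball has radius greater than $1/L$. If there are heavy balls, choose one, $D$, whose radius $\rho$ is less than twice the infimum of their radii, and cut along it.

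No ball of radius at most $\rho/2$ is heavy, and $2D$ is covered by $C_n$ balls of radius $\rho/2$. So \eqref{cut0} gives $\|\nabla b\|_{\cM}\leq C_{n,\kappa}$. The remainder $a'$ is again $L$-Lipschitz because $1/\rho<L$. By \eqref{cut2}, applied to $W$ and to the constant weight $1$,
$$\cE(a')\leq\cE(a)-\kappa_1\cc(D),\qquad\|\nabla a'\|_{L^1}\leq\|\nabla a\|_{L^1}-\kappa_1L^{1-n}.$$
Now repeat with $a'$ in place of $a$. By the second inequality, after finitely many cuts along balls $D_l$ we reach a remainder $a_*$ with no heavy balls. It is supported in $B$ and $\|\nabla a_*\|_{\cM}\leq2\kappa_1$. We have $a=a_*+\sum_lb_l$. The first inequality gives $\kappa_1\sum_l\cc(D_l)\leq\cE(a)$, and then \eqref{cut1} gives $\cE(a_*)+\sum_l\cE(b_l)\leq3\cE(a)$. Applying \eqref{hyp} to $a_*$ in $B$ and to $b_l$ in $2D_l$ proves \eqref{step1}.

\emph{Step 2.} By treating $f_+$ and $f_-$ separately we may assume that $f\geq0$. Let
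$$f_k=2^{-k}\big(\min\{f,2^{k+1}\}-\min\{f,2^k\}\big).$$
Then $0\leq f_k\leq1$, and $f_k$ vanishes outside the balls $B_l$ of Lemma \ref{box}. Cut successively along these balls. The last remainder is zero, so $f_k=\sum_lb_l$ with $0\leq b_l\leq1$ and $b_l$ supported in $2B_l$. By \eqref{step1}, \eqref{cut1}, and Lemma \ref{box},
$$2^kS(f_k)\leq C2^k\Big(\cE(f_k)+\sum_l\cc(B_l)\Big)\leq C\int_{\{2^{k-1}<f<2^{k+1}\}}|\nabla f|\,W.$$
Since $f=\min\{f,2^{k_0}\}+\sum_{k\geq k_0}2^kf_k$ is a finite sum, $S(f)\leq S(\min\{f,2^{k_0}\})+C\cE(f)$. As $k_0\to-\infty$ the gradient of $\min\{f,2^{k_0}\}$ tends to zero in $L^1(W)$ and in $L^n$, hence in $\cM$. So $S(\min\{f,2^{k_0}\})\to0$ by \eqref{hyp}.
\end{proof}

\begin{lemma}\label{weight} Let $1\leq p<q<\infty$, $p\leq s\leq\infty$, and $\cN=\cN_{p,q}(\mu,v)<\infty$. Let $g\geq0$ be a bounded Borel function with compact support and $d\tau=g\,d\mu$. There is a Borel function $W:\R^n\to[0,\infty]$ such that, for every ball $B$ and every $h\geq0$ with $\|h\|_{\cM}<\infty$,
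\begin{gather}
\|Wv^{-1/p}\|_{L^{p'}(\R^n)}\leq C_{p,q,s}\,\cN\|g\|_{L^{q',s'}(\mu)},\label{Wa}\\
\frac1{|B|}\int_BW\leq C_n\inf_BW<\infty,\label{Wb}\\
\big\|\{(2^jr(B))^{1-n}\tau(2^jB)\}_{j\geq0}\big\|_{\ell^{s'}}\leq C_n\inf_BW,\label{Wc}\\
\int_BI_1h\,d\tau\leq C_n\int_{\R^n}hW+C_n\cc(B)\|h\|_{\cM}.\label{Wd}
\end{gather}
\end{lemma}

\begin{proof} If $\tau=0$ take $W=0$. Otherwise we may assume by homogeneity that $\tau(\R^n)=1$.

\emph{Slicing $g$.} Choose $0=\lambda_0<\lambda_1<\cdots$ with $\int(g-\lambda_i)_+\,d\mu=2^{-i}$. For $i\geq1$ let
$$d\tau_i=\big((g-\lambda_{i-1})_+-(g-\lambda_i)_+\big)\,d\mu.$$
Then $\tau=\sum_i\tau_i$, $\tau_i(\R^n)=2^{-i}$, and $\tau_i\leq\lambda_i\mu$. The numbers $\beta_i=2^{-i/q'}\lambda_i^{1/q}$ satisfy
\begin{equation}\label{beta}\|\{\beta_i\}\|_{\ell^{s'}}\leq C\|g\|_{L^{q',s'}(\mu)}.\end{equation}
Indeed, if $2^k\leq\lambda_i<2^{k+1}$, then $2^{-i}\leq\sum_{l\geq k}2^l\mu(\{g>2^l\})$. Summing a geometric series in $i$ we get
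$$\sum_{i:\,2^k\leq\lambda_i<2^{k+1}}\beta_i\leq C2^{\frac kq}\Big(\sum_{l\geq k}2^l\mu(\{g>2^l\})\Big)^{\frac1{q'}}\leq C\sum_{l\geq k}2^{\frac{k-l}q}\,2^l\mu(\{g>2^l\})^{\frac1{q'}},$$
and \eqref{beta} follows from Young's inequality on $\Z$.

\emph{Definition of $W$.} Fix $i,m\geq1$. We select balls $D_1,D_2,\dots$, and here we allow radius zero. Let $D_l$ be a ball of least radius such that
$$\tau_i\big(D_l\setminus(D_1\cup\dots\cup D_{l-1})\big)\geq2^{-i-m},$$
and stop when no ball has this property. The least radius is attained because $\tau_i$ has compact support and the measure of a closed ball is upper semicontinuous in its center and radius. The resulting family $\cD_{i,m}$ has at least one and at most $2^m$ members. Define
$$d_{i,m}(y)=\min_{B(x,\rho)\in\cD_{i,m}}(|y-x|+\rho),\qquad U_{i,m}=2^{-i-m}d_{i,m}^{\,1-n},$$
$$W_m=\big\|\{U_{i,m}\}_{i\geq1}\big\|_{\ell^{s'}},\qquad W=\sum_{m\geq1}mW_m.$$

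For a ball $B$ let
$$J_m(B)=\{i\geq1:\tau_i(B)\geq2^{-i-m}\},\qquad\delta_m(B)=\sum_{i\in J_m(B)}2^{-i-m}.$$
If $i\in J_m(B)$, then $B$ meets a ball of $\cD_{i,m}$, since otherwise the selection would not have stopped. The first such ball has radius at most $r(B)$, because $B$ was a competitor when it was chosen. Hence
\begin{equation}\label{low}d_{i,m}\leq4r(B)\quad\text{on }B,\qquad i\in J_m(B).\end{equation}
The sum defining $\delta_m(B)$ is at most twice its largest term. So \eqref{low} gives $\delta_m(B)\leq Cr(B)^{n-1}\inf_BW_m$, and thus
\begin{equation}\label{delta}\sum_{m\geq1}m\,\delta_m(B)\leq C_n\cc(B).\end{equation}
We will also use that, since $\tau_i(E)\leq2^{-i}$ for every Borel set $E$,
\begin{equation}\label{digits}\tau_i(E)\leq\sum_{m\geq1:\ \tau_i(E)\geq2^{-i-m}}2^{-i-m}.\end{equation}

\emph{Proof of \eqref{Wa}.} For $D=B(x,\rho)$ put $\phi_D(y)=(|y-x|+\rho)^{1-n}$. If $h\geq0$, then $I_1h\geq\int h\phi_D$ at every point of $D$. The weak type inequality and duality give
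\begin{equation}\label{GK}\mu(D)^{1/q}\|\phi_Dv^{-1/p}\|_{L^{p'}}\leq\cN.\end{equation}
Each $D\in\cD_{i,m}$ has $\mu(D)\geq2^{-i-m}/\lambda_i$, and $U_{i,m}$ is the maximum of at most $2^m$ functions $2^{-i-m}\phi_D$. Therefore
$$\|U_{i,m}v^{-1/p}\|_{L^{p'}}\leq2^{\frac m{p'}}\,2^{-\frac{i+m}{q'}}\lambda_i^{\frac1q}\cN=2^{-m(\frac1p-\frac1q)}\beta_i\,\cN.$$
As $s'\leq p'$, Minkowski's inequality yields $\|W_mv^{-1/p}\|_{L^{p'}}\leq2^{-m(\frac1p-\frac1q)}\cN\|\{\beta_i\}\|_{\ell^{s'}}$. We can sum in $m$ because $p<q$, and \eqref{Wa} follows from \eqref{beta}. In particular $W<\infty$ a.e.

\emph{Proof of \eqref{Wb}.} Let $B=B(z,r)$ and $y,y_0\in B$. If $D=B(x,\rho)$ is not contained in $2B$, then $|z-x|+\rho>2r$, and so $\phi_D(y)\leq3^{n-1}\phi_D(y_0)$. Let $N_{i,m}$ be the number of balls of $\cD_{i,m}$ contained in $2B$, and let $V_{i,m}$ be the maximum of $\phi_D$ over these balls (zero if there are none). Then
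$$W(y)\leq3^{n-1}W(y_0)+\sum_{i,m}m2^{-i-m}V_{i,m}(y).$$
From $|\{V_{i,m}>t\}|\leq CN_{i,m}t^{-n'}$ we get $\frac1{|B|}\int_BV_{i,m}\leq CN_{i,m}^{1/n'}r^{1-n}$. By construction $N_{i,m}\leq2^{i+m}\tau_i(2B)$, so only the indices with $\tau_i(2B)>0$ contribute. For such $i$ let $m_i$ be the least $m\geq1$ with $i\in J_m(2B)$. Then $N_{i,m}=0$ for $m<m_i$, and $N_{i,m}\leq2^{m-m_i+1}$ for $m\geq m_i$. Since $1/n'<1$,
$$\sum_{i,m}m2^{-i-m}N_{i,m}^{1/n'}\leq C\sum_im_i2^{-i-m_i}\leq C\sum_mm\,\delta_m(2B)\leq Cr^{n-1}\inf_BW$$
by \eqref{delta}. Averaging in $y$ and taking the infimum in $y_0$ proves \eqref{Wb}.

\emph{Proof of \eqref{Wc}.} Let $r=r(B)$ and $y\in B$. By \eqref{digits}, $\tau(2^jB)\leq\sum_m\delta_m(2^jB)$. Fix $m$, and let $e_{i,j}=2^{-i-m}(2^jr)^{1-n}$ if $i\in J_m(2^jB)$ and $e_{i,j}=0$ otherwise. Then $(2^jr)^{1-n}\delta_m(2^jB)\leq2\sup_ie_{i,j}$. For fixed $i$ the nonzero $e_{i,j}$ decrease geometrically in $j$, so $\sum_je_{i,j}\leq CU_{i,m}(y)$ by \eqref{low}. Hence the $\ell^{s'}$ norm of $\{(2^jr)^{1-n}\delta_m(2^jB)\}_j$ is at most $CW_m(y)$. Now sum in $m$.

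\emph{Proof of \eqref{Wd}.} If $\tau_i(B\cap B(y,t))\geq2^{-i-m}$, then $i\in J_m(B)$, and $t\geq d_{i,m}(y)/4$ by \eqref{low}. Thus \eqref{digits} gives
$$\int_B\frac{d\tau(x)}{|x-y|^{n-1}}=(n-1)\sum_i\int_0^\infty\tau_i(B\cap B(y,t))\frac{dt}{t^n}\leq4^{n-1}\sum_m\sum_{i\in J_m(B)}U_{i,m}(y).$$
In view of Tonelli's theorem and \eqref{delta}, it is enough to prove for each $m$ that
\begin{equation}\label{fixedm}\int h\sum_{i\in J_m(B)}U_{i,m}\leq Cm\int hW_m+C\delta_m(B)\|h\|_{\cM}.\end{equation}
Fix $m$ and write $U_i$, $d_i$, $J$ for $U_{i,m}$, $d_{i,m}$, $J_m(B)$. The point is that $U_i$ and $U_k$ are rarely comparable when $i$ and $k$ are far apart. For $k\geq i+2nm$ let $Z_{i,k}=\{\frac12U_i\leq U_k\leq2U_i<\infty\}$. We claim that
\begin{equation}\label{overlap}\int_{Z_{i,k}}hU_k\leq C4^m2^{-k-m}\|h\|_{\cM}.\end{equation}

Let $y\in Z_{i,k}$ and $\ep=2^{(i-k)/(n-1)}\leq\frac14$. Then $d_i(y)>0$ and $\frac\ep2d_i(y)\leq d_k(y)\leq2\ep d_i(y)$. Choose $B(x,\rho)\in\cD_{i,m}$ and $B(x',\rho')\in\cD_{k,m}$ that realize $d_i(y)$ and $d_k(y)$. The number $R=|x-x'|+\rho$ depends only on these two balls, and
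$$|R-d_i(y)|\leq|y-x'|\leq d_k(y)\leq\tfrac12d_i(y).$$
So $R>0$ and $\ep R/3\leq d_k(y)\leq4\ep R$. The points $y$ that use a given pair of balls therefore lie in $B(x',4\ep R)$ and satisfy $U_k(y)\leq2^{-k-m}(\ep R/3)^{1-n}$. They contribute at most $12^{n-1}2^{-k-m}\|h\|_{\cM}$ to the integral. There are at most $4^m$ pairs, which proves \eqref{overlap}.

Now fix $y$ with $W_m(y)<\infty$, and sort the indices $k\in J$ according to the interval $[2^l,2^{l+1})$ that contains $U_k(y)$. A nonempty class has $2^l\leq W_m(y)$. If $i$ is its least element, then fewer than $2nm+1$ of its members satisfy $k<i+2nm$, and all the others have $y\in Z_{i,k}$. Summing over $l$ we find
$$\sum_{k\in J}U_k\leq8nmW_m+\sum_{i\in J}\sum_{k\geq i+2nm}U_k\one_{Z_{i,k}}.$$
Since $\sum_{k\geq i+2nm}4^m2^{-k-m}\leq2^{-i-m}$, inequality \eqref{fixedm} follows from \eqref{overlap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{char}] Assume \eqref{P} and \eqref{D}, and let $\cN=\cN_{p,q}(\mu,v)<\infty$. Take $g$ as in \eqref{dual}, let $\tau$ and $W$ be as in Lemma \ref{weight}, and set $S(f)=\int|Tf|\,d\tau$. Suppose $a\in\Lip$ is supported in $B$. By \eqref{P} and \eqref{Wd},
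$$\int_{2B}|Ta|\,d\tau\leq CA\big(\cE(a)+\cc(B)\|\nabla a\|_{\cM}\big).$$
By H\"older's inequality for sequences, \eqref{D}, and \eqref{Wc},
$$\int_{\R^n\setminus2B}|Ta|\,d\tau\leq\sum_{j\geq1}\tau(2^{j+1}B)\sup_{2^{j+1}B\setminus2^jB}|Ta|\leq CA\|\nabla a\|_{L^1}\inf_BW\leq CA\,\cE(a).$$
Because of \eqref{Wb}, Lemma \ref{reduce} applies to $S/(CA)$ with $\kappa=C_n$. With \eqref{Wa} it gives
$$\int|Tf|g\,d\mu\leq CA\int|\nabla f|\,W\leq CA\,\cN\|\nabla f\|_{L^p(v)}.$$
Taking the supremum over $g$ proves \eqref{strong}.

Conversely, assume \eqref{strong} with constant $C_0$. Let $\mu$ be a finite positive combination of Dirac masses, and put $u(y)=\big\||\cdot-y|^{1-n}\big\|_{L^{q,\infty}(\mu)}$. Given $f\in\Lip$ and $\ep>0$, let $h=|\nabla f|+\ep e^{-|y|}$ and $v=uh^{1-p}$. By the inequalities of Minkowski and H\"older, for $\phi\geq0$,
$$\|I_1\phi\|_{L^{q,\infty}(\mu)}\leq C\int\phi u\leq C\|\phi\|_{L^p(v)}\Big(\int hu\Big)^{1/p'}.$$
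Also $\|\nabla f\|^p_{L^p(v)}\leq\int hu<\infty$. Applying \eqref{strong} and letting $\ep\to0$, we obtain
\begin{equation}\label{test}\|Tf\|_{L^{q,s}(\mu)}\leq CC_0\int|\nabla f|\,u.\end{equation}
For $\mu=\delta_x$ this is \eqref{P}, which settles the case $s=\infty$.

For $s<\infty$, choose any points $x_j\in2^{j+1}B\setminus2^jB$, $1\leq j\leq N$, and let $\mu=\sum_j(2^jr(B))^{(n-1)q}\delta_{x_j}$. The masses grow geometrically, and $|x_j-y|\geq2^{j-1}r(B)$ for $y\in B$, so $u\leq C$ on $B$. Geometric growth also gives $\mu(E)^{s/q}\simeq\sum_{x_j\in E}\mu(\{x_j\})^{s/q}$ for every set $E$. Hence
$$\|Ta\|^s_{L^{q,s}(\mu)}\simeq\sum_{j=1}^N\big((2^jr(B))^{n-1}|Ta(x_j)|\big)^s,$$
and \eqref{D} follows from \eqref{test}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}] (a) Let $R>0$, $j\geq0$, and let $D$ be a ball of radius $2^{2-j}R$. The directions of the points of $D\cap\{|y|\geq R\}$ are covered by $C_n$ caps of radius $2^{-j}$. Each ray from the origin meets $D$ in a segment of length at most $2^{3-j}R$. Polar coordinates therefore give
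$$\int_{D\cap\{|y|\geq R\}}\frac{|\Omega(y)|}{|y|^n}\,dy\leq C2^{j(1-n)}\omega_j.$$
Let $a\in\Lip$ be supported in a ball $B$ of radius $r$. For $j\geq0$, the last estimate and \eqref{boxsum} show that
$$\Lambda_j(a):=(2^jr)^{n-1}\sup_{x\in\R^n}\int_{|y|\geq2^{j-2}r}\frac{|\Omega(y)|}{|y|^n}|a(x-y)|\,dy\leq C\sum_l\gamma_l\,r(D_l)^{n-1}\omega_{j+k_l}.$$
By the triangle inequality in $\ell^s$,
\begin{equation}\label{key}\big\|\{\Lambda_j(a)\}_{j\geq0}\big\|_{\ell^s}\leq C[\Omega]_s\|\nabla a\|_{L^1}.\end{equation}
If $j\geq1$ and $x\notin2^jB$, then both $T^\star_\Omega a(x)$ and $M_\Omega a(x)$ are at most $(2^jr)^{1-n}\Lambda_j(a)$. So both operators satisfy \eqref{D} with $A=C[\Omega]_s$.

For \eqref{P} we use the annular decomposition of \cite{HMP1}. Let $B_k=B(x,2^k)$, and let $f_{B_k}$ be the average of $f$ on $B_k$. Take a cutoff $0\leq\chi_k\leq1$ supported in $B_k$, equal to $1$ on $B_{k-1}$, with $|\nabla\chi_k|\leq C2^{-k}$. By the Poincar\'e inequality, $a_k=\chi_k(f-f_{B_k})$ satisfies $\|\nabla a_k\|_{L^1}\leq C\int_{B_k}|\nabla f|$. The term $j=0$ of \eqref{key} now gives
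\begin{multline*}\sum_{k\in\Z}\int_{2^{k-2}<|y|\leq2^{k-1}}\frac{|\Omega(y)|}{|y|^n}|f(x-y)-f_{B_k}|\,dy\\ \leq C[\Omega]_s\sum_{k\in\Z}2^{k(1-n)}\int_{B_k}|\nabla f|\leq C[\Omega]_sI_1(|\nabla f|)(x).\end{multline*}
If $\Omega$ has mean zero, the left side dominates $T^\star_\Omega f(x)$. In general $M_\Omega f(x)$ is at most the left side plus $C\|\Omega\|_{L^1}\sup_k|f_{B_k}|$. Here $\|\Omega\|_{L^1}\leq C\omega_0$, and $|f_{B_k}|\leq\sum_{l\geq k}|f_{B_l}-f_{B_{l+1}}|\leq CI_1(|\nabla f|)(x)$ by the Poincar\'e inequality. Thus \eqref{P} holds for both operators, and Theorem \ref{char} gives (a).

(b) Fix $a\in\Lip$ with $\one_{B(0,2)}\leq a\leq\one_{B(0,4)}$, and let $x=2^j\theta$ with $j\geq4$ and $\theta\in\Sn$. If $|\eta-\theta|\leq2^{-j}$ and $|t-2^j|\leq1$, then $a(x-t\eta)=1$. Hence
$$2^{-j}\int_{|\eta-\theta|\leq2^{-j}}|\Omega|\,d\sigma\leq\int_{\R^n}\frac{|\Omega(y)|}{|y|^n}a(x-y)\,dy.$$
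The right side is at most $CM_\Omega a(x)$. If $\Omega\geq-K$ with $K\geq0$, then $|\Omega|\leq\Omega+2K$, and the right side is also at most $T_\Omega a(x)+CK2^{-jn}$. For the operator $T$ in question we conclude that
$$\omega_j\leq C2^{j(n-1)}\sup_{|x|=2^j}|Ta(x)|+C_\Omega2^{-j}.$$
By Theorem \ref{char}, \eqref{strong} implies \eqref{D}, and so $[\Omega]_s<\infty$.

(c) Let $\Omega^*$ be the decreasing rearrangement of $\Omega$, and let $\sigma_j\simeq2^{-j(n-1)}$ be the measure of a cap of radius $2^{-j}$. Then
$$\omega_j\leq2^{j(n-2)}\int_0^{\sigma_j}\Omega^*(t)\,dt,$$
with equality if $|\Omega|$ is a nonincreasing function of the distance to a point of $\Sn$. For $n=2$, Minkowski's inequality bounds the $\ell^s$ norm of the right side by $C\int\Omega^*(t)\log^{1/s}(e+1/t)\,dt\simeq\|\Omega\|_{L(\log L)^{1/s}}$. For $n\geq3$ this $\ell^s$ norm is comparable to $\|\Omega\|_{L^{n-1,s}}$, by Hardy's inequality. So a rearrangement invariant space that is not contained in $L^{n-1,s}$ contains an integrable $\Omega_0\geq0$ with $[\Omega_0]_s=\infty$. Since $[1]_s<\infty$, subtracting the mean of $\Omega_0$ gives a kernel that fails \eqref{strong} by (b).
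\end{proof}

\begin{proof}[Proof of Corollary \ref{maxops}] For $1<b<n'$ we have $M^kf\leq C_{k,b}M_{L^b}f$, because $M_{L^b}f$ is an $A_1$ weight with constant independent of $f$. Moreover $M_{L^b}f\leq M_{L^{n'}}f\leq CI_1(|\nabla f|)$. The last bound is in \cite{HMP1}, and its proof by the Poincar\'e-Sobolev inequality applies to $f\in\Lip$. If $a$ is supported in a ball $B$ of radius $r$ and $x\notin2^jB$, $j\geq1$, then \eqref{GNS} and H\"older's inequality give
$$M_{L^b}a(x)\leq C(2^jr)^{-n/b}\|a\|_{L^b}\leq C2^{-jn/b}r^{1-n}\|\nabla a\|_{L^1}.$$
Since $n/b>n-1$, \eqref{D} holds with $s=1$, and hence with $s=p$. On the other hand, if $a\geq\one_{B(0,1)}$, then both $M_{L^{n'}}a(x)$ and the average of $a$ over $\partial B(x,|x|)$ are at least $c|x|^{1-n}$ for large $|x|$. So \eqref{D} fails for these two operators whenever $s<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L1}] As in \cite{MP}, we use the cancellation in the angular variable only. Let $\varphi$ be Lipschitz on $\Sn$, with mean $\bar\varphi$ and tangential gradient $\nabla_{\mathbb S}\varphi$. Integrating along the geodesics that leave $\eta$ and using Fubini's theorem, we get
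$$|\varphi(\eta)-\bar\varphi|\leq C\int_{\Sn}|\nabla_{\mathbb S}\varphi(\theta)|\,\frac{\int_u^\pi\sin^{n-2}t\,dt}{\sin^{n-2}u}\,d\sigma(\theta)\leq C\int_{\Sn}\frac{|\nabla_{\mathbb S}\varphi(\theta)|}{|\theta-\eta|^{n-2}}\,d\sigma(\theta),$$
where $u$ is the geodesic distance from $\eta$ to $\theta$. Apply this to $\varphi(\theta)=f(x-r\theta)$. Since $\Omega$ has mean zero,
$$T^\star_\Omega f(x)\leq\int_0^\infty\Big|\int_{\Sn}\Omega(\eta)f(x-r\eta)\,d\sigma(\eta)\Big|\frac{dr}r\leq C\int_0^\infty\!\!\int_{\Sn}\Theta(\theta)|\nabla f(x-r\theta)|\,d\sigma(\theta)\,dr.$$
This is \eqref{roughpt}, that is, $T^\star_\Omega f\leq CK*|\nabla f|$ with $K(y)=\Theta(y)|y|^{1-n}$.

Normalize $\|\Omega\|_{L^1}=1$. Because $n(n-2)<(n-1)^2$, we can fix $b>n'$ with $(n-2)b<n-1$. Minkowski's inequality then gives $\|\Theta\|_{L^b(\Sn)}\leq C$. In particular
$$|\{K>\lambda\}|=\tfrac1n\lambda^{-n'}\|\Theta\|^{n'}_{L^{n'}(\Sn)}\leq C\lambda^{-n'}.$$
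For $1<p<n$, \eqref{L1Sob} follows from O'Neil's inequality $\|K*h\|_{L^{p^*,p}}\leq C\|K\|_{L^{n',\infty}}\|h\|_{L^p}$ \cite{ON}.

For $p=1$ we apply Lemma \ref{reduce} with $W=1$ to a multiple of $S(f)=\|T^\star_\Omega f\|_{L^{n',1}(\R^n)}$. By translation and dilation, it is enough to show that $S(a)\leq C$ when $a$ is supported in $B=B(0,1)$ and $\|\nabla a\|_{\cM}=1$. Note that then $\|\nabla a\|_{L^1}\leq1$.

Let $K_k=K\one_{\{2^{k-1}<|y|\leq2^k\}}$. On $2B$ we have $T^\star_\Omega a\leq C\sum_{k\leq2}K_k*|\nabla a|$. H\"older's inequality and the Morrey bound give $(K_k*|\nabla a|)^b\leq2^{k(n-1)(b-1)}K_k^b*|\nabla a|$, so
$$\big\|K_k*|\nabla a|\big\|_{L^b}^b\leq C2^{k(n-1)(b-1)}2^{k(n-(n-1)b)}=C2^k.$$
Summing over $k\leq2$ gives $\|T^\star_\Omega a\|_{L^b(2B)}\leq C$. Since $b>n'$, also $\|\one_{2B}T^\star_\Omega a\|_{L^{n',1}}\leq C$.

Outside $2B$ we have $T^\star_\Omega a\leq\sum_{j\geq1}H_j*|a|$, where $H_j(y)=|\Omega(y)||y|^{-n}\one_{\{2^{j-1}<|y|\leq2^j\}}$. For a ball $D$ of radius $\rho\leq1$, polar coordinates give $\|H_j*\one_D\|_{L^1}\leq C\rho^n$ and $\|H_j*\one_D\|_{L^\infty}\leq C2^{-j}$. Hence
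$$\|H_j*\one_D\|_{L^{n',1}}\leq C\|H_j*\one_D\|_{L^1}^{1/n'}\|H_j*\one_D\|_{L^\infty}^{1/n}\leq C\rho^{n-1}2^{-j/n}.$$
By \eqref{boxsum}, $\|H_j*|a|\|_{L^{n',1}}\leq C2^{-j/n}$. Summing in $j$ completes the proof.
\end{proof}

\section{One weight consequences}\label{oneweight}

For $1<p<n$ let
$$[w]_{A_{p,p^*}}=\sup_Q\Big(\frac1{|Q|}\int_Qw^{p^*}\Big)\Big(\frac1{|Q|}\int_Qw^{-p'}\Big)^{p^*/p'},$$
the supremum being over cubes, and let $[w]_{A_{1,n'}}=[w^{n'}]_{A_1}$. For $\Omega\in L^{n,\infty}(\Sn)$ and $p>1$, the weighted Sobolev inequality for $T^\star_\Omega$ is proved in \cite{HMP1} with the constant $[w]_{A_{p,p^*}}^{\frac1{n'}\max\{1,p'/p^*\}}$, and its sharpness is left open. The next result shows that this exponent is sharp exactly when $p\geq\frac{2n}{n+1}$.

\begin{corollary}\label{sharp} Let $1\leq p<n$, and let $\Omega$ have mean zero and $[\Omega]_{p^*}<\infty$. Then
$$\|wT^\star_\Omega f\|_{L^{p^*}(\R^n)}\leq C[\Omega]_{p^*}[w]_{A_{p,p^*}}^{1/n'}\|w\nabla f\|_{L^p(\R^n)}.$$
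If $\Omega\neq0$, the exponent $1/n'$ cannot be lowered, even for $T_\Omega$.
\end{corollary}

\begin{proof} Lacey, Moen, P\'erez, and Torres \cite{LMPT} proved that $\cN_{p,p^*}(w^{p^*}dx,w^p)\leq C[w]_{A_{p,p^*}}^{1/n'}$ for $1\leq p<n$. The inequality is therefore Theorem \ref{main} with $q=s=p^*$.

For sharpness, choose a real $\varphi\in C^\infty(\Sn)$ with $\int\Omega(\theta)\varphi(-\theta)\,d\sigma\neq0$. For large $L$ let $0\leq\chi\leq1$ be Lipschitz, equal to $1$ on $[2^{-L},1]$ and supported in $[2^{-L-1},2]$, with $|\chi'(t)|\leq2/t$. Put
$$f(y)=\varphi(y/|y|)\chi(|y|),\qquad w(y)^{p^*}=|y|^{\frac1L-n}.$$
Then $[w]_{A_{p,p^*}}\leq[w^{p^*}]_{A_1}\leq CL$. Since $|\nabla f(y)|\leq C/|y|$ and $np/p^*=n-p$, we have $\|w\nabla f\|_{L^p}\leq CL^{1/p}$. Polar coordinates give $|T_\Omega f(0)|\geq cL$.

Let $|x|\leq2^{-L-2}$. The difference $|f(x-y)-f(-y)|$ vanishes for $|y|<2^{-L-2}$ and is at most $C|x|/|y|$ otherwise. So $|T_\Omega f(x)-T_\Omega f(0)|\leq C\|\Omega\|_{L^1}$. The integral of $w^{p^*}$ over $B(0,2^{-L-2})$ is comparable to $L$, and thus
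$$\frac{\|wT_\Omega f\|_{L^{p^*}}}{\|w\nabla f\|_{L^p}}\geq cL^{1+\frac1{p^*}-\frac1p}=cL^{1/n'}.$$
Letting $L\to\infty$ finishes the proof.
\end{proof}

\begin{remark} By Theorem \ref{main} and Corollary \ref{maxops}, the upper bound with exponent $1/n'$ holds also for $M_\Omega$ when $[\Omega]_{p^*}<\infty$, and for all the iterates $M^k$.
\end{remark}

\section{Two weight consequences}\label{twoweight}

For $1<p\leq q<\infty$, Sawyer \cite{Saw} showed that $I_1:L^p(v)\to L^{q,\infty}(u)$ if and only if
\begin{equation}\label{testing}\Big(\int_QI_1(\one_Qu)^{p'}v^{1-p'}\Big)^{1/p'}\leq C\Big(\int_Qu\Big)^{1/q'}\quad\text{for all cubes }Q.\end{equation}
The corresponding result in \cite{HMP1} assumes both \eqref{testing} and its dual condition. When $p<q$, Theorem \ref{main} makes the latter unnecessary.

\begin{corollary} Let $1<p<q<\infty$, and let $\Omega$ have mean zero and $[\Omega]_q<\infty$. If the weights $(u,v)$ satisfy \eqref{testing}, then $\|T^\star_\Omega f\|_{L^q(u)}\leq C\|\nabla f\|_{L^p(v)}$ for all $f\in\Lip$.
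\end{corollary}

\begin{remark} The weak type bound entered our proof only through \eqref{GK}. So \eqref{testing} may be replaced by the condition of Gabidzashvili and Kokilashvili \cite{GK},
$$\sup_{x\in\R^n,\,r>0}\Big(\int_{B(x,r)}u\Big)^{1/q}\Big(\int_{\R^n}\frac{v(y)^{1-p'}}{(r+|x-y|)^{(n-1)p'}}\,dy\Big)^{1/p'}<\infty.$$
\end{remark}

We now show that the weak type bound is not enough when $q\leq p$. The reason is that the Riesz transform of a jump is logarithmically large along a whole hyperplane.

\begin{proof}[Proof of Theorem \ref{range}] Write $x=(\bar x,x_n)$ and fix a large integer $L$; no constant below depends on $L$. For $1\leq l\leq L$ let
$$\ep_l=2^{-2^l},\qquad\Gamma_l=\{|\bar x|\leq1,\ \ep_l\leq x_n<2\ep_l\},\qquad d\mu=\sum_{l=1}^L2^{-lq}\ep_l^{-1}\one_{\Gamma_l}\,dx.$$
Let $\Sigma=\{|\bar y|\leq4,\ -\ep_L<y_n<0\}$, $h=\ep_L^{-1}\one_\Sigma+e^{-|y|}$, and $v=h^{1-p}$. Then $\mu(\R^n)$, $\|h\|_{L^1}$, and $\|h\|_{\cM}$ are bounded. Take a smooth $\psi$ with $\one_{B(0,3)}\leq\psi\leq\one_{B(0,4)}$, and set
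$$f(y)=\psi(y)\min\{1,(1+y_n/\ep_L)_+\}.$$
Since $|\nabla f|\leq Ch$, we have $\|\nabla f\|_{L^p(v)}\leq C$. Integration by parts gives $(1-n)R_nf=I_1(\partial_nf)$, and $|\partial_nf-\ep_L^{-1}\psi\one_\Sigma|\leq|\partial_n\psi|$. So on $\Gamma_l$,
$$|R_nf|\geq c\int_{\{z\in\R^{n-1}:|z|\leq1\}}\frac{dz}{(|z|+3\ep_l)^{n-1}}-C\geq c2^l-C.$$
As $\mu(\Gamma_l)\simeq2^{-lq}$, it follows that $\|R_nf\|_{L^{q,s}(\mu)}\geq cL^{1/s}$. It remains to show that $\cN_{p,q}(\mu,v)\leq C$.

A nonnegative function of norm one in $L^p(v)$ has the form $\phi h$ with $\int\phi^ph=1$. Since $1\leq q\leq p$, both $\int\phi h$ and the mass of $d\nu=\phi^qh\,dy$ are bounded. By H\"older's inequality and $\|h\|_{\cM}\leq C$,
$$I_1(\phi h)(x)\leq C+C\sum_{i\geq1}\theta_i(x),\qquad\theta_i(x)=\big(2^{i(n-1)}\nu(B(x,2^{-i}))\big)^{1/q}.$$
On $\Gamma_l$ we split the sum as $\sum_{t\geq0}F_t$, where
$$F_0=\sum_{i\geq2^l}\theta_i,\qquad F_t=\sum_{2^{l-t}\leq i<2^{l-t+1}}\theta_i\quad(1\leq t\leq l),\qquad F_t=0\quad(t>l).$$
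Fubini's theorem gives $\int_{\Gamma_l}\theta_i^q\,d\mu\leq C2^{-lq}2^{2^l-i}$, and so $\|F_0\|_{L^q(\mu)}\leq C$.

Fix $t\geq1$ and $\lambda>0$. If $x\in\Gamma_l$ and $F_t(x)>\lambda$, there is a ball $B_x=B(x,2^{-i})$ with $2^{l-t}\leq i<2^{l-t+1}$ and
$$2^{-lq}r(B_x)^{n-1}\leq(2^t\lambda)^{-q}\nu(B_x).$$
Select a maximal disjoint family of these balls, in order of decreasing radius. Each such $x$ lies in $2B_z$ for a selected ball with $r(B_z)\geq r(B_x)$. If $z\in\Gamma_l$, the inequality between the radii forces $x\in\bigcup_{l'\geq l}\Gamma_{l'}$, and
$$\mu\Big(2B_z\cap\bigcup_{l'\geq l}\Gamma_{l'}\Big)\leq C2^{-lq}r(B_z)^{n-1}\leq C(2^t\lambda)^{-q}\nu(B_z).$$
Summing over the selected balls gives $\mu(\{F_t>\lambda\})\leq C(2^t\lambda)^{-q}$. Finally,
$$\mu\Big(\Big\{\sum_{t\geq1}F_t>3\lambda\Big\}\Big)\leq\sum_{t\geq1}\mu(\{F_t>2^{-t/2}\lambda\})\leq C\lambda^{-q}.$$
Hence $\|I_1(\phi h)\|_{L^{q,\infty}(\mu)}\leq C$, and letting $L\to\infty$ contradicts \eqref{strong}.
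\end{proof}

\section{Endpoint results}\label{endpt}

Let $\mu\neq0$ be a locally finite Borel measure with $M\mu<\infty$ a.e. Since $\big\||\cdot-y|^{1-n}\big\|_{L^{n',\infty}(\mu)}\leq CM\mu(y)^{1/n'}$, Minkowski's inequality gives $\cN_{1,n'}(\mu,(M\mu)^{1/n'})\leq C_n$. In \cite{HMP1} this yields an estimate in $L^{n',\infty}(\mu)$. Theorem \ref{main} and Corollary \ref{maxops} give the following instead.

\begin{corollary} Let $1\leq s\leq\infty$, and let $\Omega\in L^1(\Sn)$ have mean zero. For $f\in\Lip$,
$$\|T^\star_\Omega f\|_{L^{n',s}(\mu)}\leq C[\Omega]_s\int_{\R^n}|\nabla f|(M\mu)^{1/n'}.$$
In particular, if $T=M^k$, or if $T$ is $T^\star_\Omega$ or $M_\Omega$ with $\Omega\in L^{n,\infty}(\Sn)$, then
$$\|Tf\|_{L^{n'}(\mu)}\leq C\|Tf\|_{L^{n',1}(\mu)}\leq C\int_{\R^n}|\nabla f|(M\mu)^{1/n'}.$$
\end{corollary}

For the identity operator this Lorentz inequality is due to Bortz, Moen, Olivo, P\'erez, and Rela \cite{BMOPR}. For $T^\star_\Omega$, its special case $\mu=\delta_x$ is the pointwise estimate \eqref{HMP}.

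\end{document}
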